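# A short proof of palette sparsification for locally sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhawan proved a palette sparsification theorem for graphs with sparse neighborhoods and, more generally, for locally sparse correspondence covers. We give a short proof of the general version. The only result used without proof is the Lovász Local Lemma. The argument also lowers the leading constant from $4(1+\gamma+\varepsilon)$ to $2+\varepsilon$ and allows denser neighborhoods.

## 1. Introduction

A *cover* is a finite graph $H$, whose vertices are called *colors*, with a partition of the colors into independent sets $L(v)$, called *lists*, such that

> every color has at most one neighbor in each list.

A *coloring* is an independent set containing one color from each list. A graph is *$k$-locally sparse* if every neighborhood spans at most $k$ edges. An *$s$-sample* of a cover is the cover induced by independent, uniformly random $s$-element sets $S(v)\subseteq L(v)$. Logarithms are natural.

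Proper $q$-colorings of a graph $G$ are the colorings of the cover formed by $q$ disjoint copies of $G$, where $L(v)$ consists of the copies of $v$. This cover, like every correspondence cover of $G$, inherits any bound on the maximum degree or local sparsity of $G$. The following is the most general form of the main theorem of [D]. It is Theorem 2.5 there, and it contains Theorems 1.4 and 2.4.

**Theorem 1 (Dhawan).** *For all $\varepsilon>0$ and $\gamma\in(0,1)$ there is $C$ such that the following holds for every $\alpha\in(0,1)$ and all $d\ge d_0(\varepsilon,\gamma,\alpha)$. Suppose that*
$$1\le k\le d^{2\alpha\gamma},\qquad q=\frac{4(1+\gamma+\varepsilon)d}{\log(d^\alpha/\sqrt k)},\qquad d^\alpha+C\sqrt{\log n}\le s\le q .$$
*Let $H$ be a $k$-locally sparse cover of maximum degree at most $d$, with $n$ lists, each of size at least $q$. Then an $s$-sample of $H$ is colorable with probability at least $1-1/n$.*

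### Previous work

Assadi, Chen and Khanna [ACK] introduced palette sparsification. Alon and Assadi [AA] treated triangle-free graphs, with leading constant $9$. Anderson, Bernshteyn and Dhawan [ABD] obtained $4+\varepsilon$ for triangle-free covers, and more generally for $K_{1,t,t}$-free covers.

These two results and Theorem 1 rest on coloring theorems that bound the degrees in $H$, rather than in the underlying graph $G$. The nibble-free proofs of Johansson-type theorems [Mo, B, DKPS] need a bound on the degrees in $G$, and sampling does not reduce those enough. For triangle-free covers of maximum degree $d$, Cambie and Kang [CK] conjectured that lists of size $(1+o(1))d/\log d$ suffice. The best previous constant I know of is $4$ [ABD].

The only earlier proof of Theorem 1 that I know of is the one in [D]. It runs a nibble with equalizing coin flips, using an iteration lemma with eight hypotheses and five coupled parameter sequences. It imports the proofs of six lemmas from [ABD] and of one from [ADK]. Among these is the main concentration estimate, which combines a random partitioning argument with Talagrand's inequality for exceptional outcomes.

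### What is new

We prove a stronger statement, in which $\alpha$ and $\gamma$ disappear.

**Theorem 2.** *For every $\varepsilon>0$ there is $C>1$ such that the following holds. Suppose that $k\ge1$ and*
$$C\max\{\sqrt k,\sqrt{\log n}\}\le s\le q,\qquad q\ge\frac{(2+\varepsilon)d}{\log(s/\sqrt k)} .$$
*Let $H$ be a $k$-locally sparse cover of maximum degree at most $d$, with $n$ lists, each of size at least $q$. Then an $s$-sample of $H$ is colorable with probability at least $1-1/n$.*

Theorem 1 follows from the case $\varepsilon=1$. Indeed, its hypotheses give $s/\sqrt k\ge d^\alpha/\sqrt k\ge d^{\alpha(1-\gamma)}\ge C$ for large $d$, and hence $q\ge 4d/\log(s/\sqrt k)$.

Theorem 2 follows by one Chernoff bound from a deterministic statement.

**Theorem 3.** *For every $\delta\in(0,1/10]$ there is $C$ such that the following holds whenever $k\ge 1$ and $s\ge C\sqrt k$. A $k$-locally sparse cover is colorable if every list has size $s$ and meets at most $(\frac12-4\delta)\,s^2\log(s/\sqrt k)$ edges.*

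Our proof of Theorem 3 also colors in small random rounds. Three things make it short.

1. **Two inequalities are the whole induction hypothesis.** Colors carry weights, and we keep two inequalities on the entropy and energy of each list. The other bounds we need come from passing to a minimal state. No equalizing coins or error sequences are needed, and one monotone quantity settles the recursion.
2. **Conflicts are resolved by a fixed order.** If the coins are exposed in that order, a color can block only colors whose coins are still unexposed. Its effect on conditional expectations is therefore always small. An elementary martingale bound then replaces the random partitions, exceptional outcomes and Talagrand's inequality.
3. **Only the total number of edges at a list matters.** The sampled lists need no pruning, and there is no union bound over their subsets.

**Credit.** Weights, entropy and energy come from Johansson [J]; see [MR, Chapter 13]. The exponential form of the reweighting is as in Martinsson [Ma]. Paying for the deletion of high-degree colors by the resulting drop in degree is an idea used by Pettie and Su [PS]. A potential combining entropy with energy, together with such deletions, also appears in OpenAI's work on $K_r$-free graphs [O]. Deriving palette sparsification from a deterministic coloring theorem follows [AA].

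## 2. Two standard tools

**Local Lemma.** *Suppose each event $A$ in a finite family is mutually independent of the events outside a subfamily $\Gamma(A)\ni A$, and $\sum_{A'\in\Gamma(A)}\Pr(A')\le 1/4$. Then with positive probability none of the events occurs.*

This is the general Local Lemma [AS, Lemma 5.1.1] with $x_A=2\Pr(A)$. The next inequality is of a well-known type (see [AS, Section 7.4]), and we include its proof.

**Lemma 4.** *Let $Z$ be a function of independent Bernoulli variables $\xi_1,\dots,\xi_m$ with means $p_1,\dots,p_m$. Suppose that, for every $i$ and all values of $\xi_{<i}=(\xi_1,\dots,\xi_{i-1})$,*
$$\bigl|\mathbb E[Z\mid \xi_{<i},\,\xi_i=1]-\mathbb E[Z\mid \xi_{<i},\,\xi_i=0]\bigr|\le\beta_i\le\beta,$$
*where $\sum_i p_i\beta_i\le1$. Then $\Pr(|Z-\mathbb EZ|>t)\le2e^{-t^2/(4\beta)}$ for $0<t\le1$.*

*Proof.* Given $\xi_{<i}$, the increment $Y_i=\mathbb E[Z\mid\xi_{\le i}]-\mathbb E[Z\mid\xi_{<i}]$ has mean zero, absolute value at most $\beta$, and variance at most $\beta p_i\beta_i$. Let $\lambda=\pm t/(2\beta)$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $\mathbb E[e^{\lambda Y_i}\mid\xi_{<i}]\le e^{\lambda^2\beta p_i\beta_i}$. Hence $\mathbb Ee^{\lambda(Z-\mathbb EZ)}\le e^{\lambda^2\beta}$, and Markov's inequality finishes the proof. ∎

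## 3. Proof of Theorem 3

Fix $\delta$ and a cover $H$ as in the theorem. Put
$$\Lambda=(1-\delta)\log(s/\sqrt k),\qquad \rho=e^{\Lambda-1}/s,\qquad B=\Lambda/\delta,\qquad\theta=\Lambda^{-3}.$$
By choosing $C$ large, we may assume that $\Lambda$ is large in terms of $\delta$. Asymptotic notation refers to $\Lambda\to\infty$. We have $\Lambda\le\log s$ and $\rho\sqrt k\le e^{-\delta\Lambda}$, and
$$\rho\le s^{-\delta}=o(1),\qquad \theta B^2=o(1),\qquad k\rho^2B=o(\theta).\tag{1}$$

Let $f(t)=t\,(\Lambda-\log(st))$ for $t>0$. Then
$$\max f=f(\rho)=\rho,\qquad f(t)\ge t\ \text{ for }t\le\rho,\qquad f(t)\le\Lambda t\ \text{ for }t\ge1/s.\tag{2}$$

### 3.1 The induction

A *state* is obtained from $H$ by discarding some lists, deleting some colors from the remaining lists, and giving each remaining color $c$ a weight $w(c)\ge1/s$. Lists $L(v)$ and neighborhoods $N(c)$ now refer to the state. Write $w(A)=\sum_{c\in A}w(c)$ and $D(c)=w(N(c))$. The *entropy* and *energy* of the list $L(v)$ are
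$$M_v=\sum_{c\in L(v)}f(w(c)),\qquad Q_v=\sum_{c\in L(v)}w(c)D(c).$$
Call a state *$(a,b)$-good* if each of its lists satisfies
$$M_v-\delta Q_v\ge a\Lambda\qquad\text{and}\qquad Q_v\le b\Lambda .$$
By (2), such a state has $w(L(v))\ge M_v/\Lambda\ge a$ for every $v$.

**Lemma 5.** *If $a>0$ and $b\Lambda\le a^2/8$, then every $(a,b)$-good state is colorable.*

*Proof.* Independently pick one color from each list, with probability proportional to its weight. For an edge $cy$ between $L(u)$ and $L(v)$, the event that both ends are picked has probability at most $w(c)w(y)/a^2$. It is mutually independent of the events for edges meeting neither list. The events for edges meeting one of these lists have total probability at most $(Q_u+Q_v)/a^2\le1/4$. Apply the Local Lemma. ∎

**Lemma 6.** *Let $\delta\le a\le1$ and $\delta^2/8\le b\Lambda\le\Lambda$, and put*
$$a'=a-(1+\delta)\theta b,\qquad b'=b-(1-\delta)\theta ab .$$
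*If every $(a',b')$-good state is colorable, then so is every $(a,b)$-good state.*

*Proof of Theorem 3 from Lemma 6.* Give every color of $H$ weight $1/s$. Then $M_v=\Lambda$ and
$$Q_v\le\frac{1/2-4\delta}{1-\delta}\,\Lambda\le(\tfrac12-3\delta)\Lambda,$$
so this state is $(1-\delta,\frac12-3\delta)$-good.

Starting from this pair, iterate the map $(a,b)\mapsto(a',b')$. The quantity
$$(1-\delta)a^2-2(1+\delta)b$$
is initially at least $2\delta$, and each step increases it by exactly $(1-\delta)(a-a')^2$. It follows that $\delta\le a\le 1$ and $0<b\le1$ throughout. Indeed, these bounds give $0<a'\le a$ and $0<b'\le b$, and then $a'^2\ge2\delta$.

Thus $b$ decreases geometrically. Lemma 5 applies to the first pair with $b\Lambda<\delta^2/8$. Lemma 6 then carries colorability back to the initial pair. ∎

### 3.2 Proof of Lemma 6

**Step 1: pass to a minimal state.** Take an $(a,b)$-good state. Lower every weight exceeding $\rho$ to $\rho$. By (2), the state remains good. Then delete colors one at a time for as long as this is possible without losing $(a,b)$-goodness. It suffices to color the resulting state.

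Deleting $c\in L(v)$ subtracts $f(w(c))-\delta w(c)D(c)$ from $M_v-\delta Q_v$, and it cannot spoil any other inequality in the definition of goodness. Hence every remaining color $c\in L(v)$ satisfies
$$0\le M_v-\delta Q_v-a\Lambda<f(w(c))-\delta w(c)D(c).$$
By (2), this gives $D(c)<\Lambda/\delta$. Lists are nonempty, so it also gives $w(L(v))\le M_v<a\Lambda+\delta b\Lambda+\rho\le B$. In summary, for all $c$ and $v$,
$$w(c)\le\rho,\qquad D(c)\le B,\qquad a\le w(L(v))\le B,\qquad Q_v\le B.\tag{3}$$

**Step 2: the random round.** Fix a linear order of the colors. *Activate* each color $x$ independently with probability $p_x=1-e^{-\theta w(x)}\le\theta w(x)$. A set $A$ then contains no active color with probability $e^{-\theta w(A)}$.

- A color is *chosen* if it is active and has no earlier active neighbor.
- A color *survives* if it has no active neighbor.

Discard every list that contains a chosen color. In the other lists keep the surviving colors, with weights
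$$w'(c)=w(c)e^{\theta D(c)}\in[w(c),2w(c)].$$
The chosen colors form an independent set, and none is adjacent to a survivor. So every coloring of the new state extends to the old one. It remains to show that the new state is $(a',b')$-good with positive probability.

Write $L_y$ for the list containing the color $y$. Fix a list $L(v)$ of the old state. Sums over $(c,y)$ will run over all $c\in L(v)$ and $y\in N(c)$, so that $Q_v=\sum_{(c,y)}w(c)w(y)$. Let $E_{cy}$ be the event that $c$ and $y$ survive and $L_y$ contains no chosen color. Define
$$M'_v=\sum_{c\in L(v)}f(w'(c))\,\mathbf 1[c\text{ survives}],\qquad Q'_v=\sum_{(c,y)}w'(c)w'(y)\,\mathbf 1[E_{cy}].$$
If $L(v)$ is not discarded, these are its new entropy and energy.

**Step 3: expectations.** The color $c$ survives with probability $e^{-\theta D(c)}$, so
$$\mathbb EM'_v=\sum_{c\in L(v)}w(c)\bigl(\Lambda-\log(sw(c))-\theta D(c)\bigr)=M_v-\theta Q_v.\tag{4}$$

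For a pair $(c,y)$, put $T_{cy}=w(N(c)\cap N(y))$. Both colors survive with probability $e^{-\theta(D(c)+D(y)-T_{cy})}$. Condition on this event. It makes $N(c)\cup N(y)$ inactive and does not affect the other coins.

The only color of $L_y$ in $N(c)\cup N(y)$ is $y$. By (3), $L_y$ therefore contains an active color with probability at least $1-e^{-\theta(a-\rho)}$. Given the coins in $L_y$, the first such color has no active neighbor with probability at least $e^{-\theta B}$. Thus the conditional probability that $L_y$ contains a chosen color is at least
$$(1-e^{-\theta(a-\rho)})e^{-\theta B}=(1-o(1))\theta a\ge(1-\delta/2)\theta a .$$
Consequently,
$$\mathbb EQ'_v\le\bigl(1-(1-\delta/2)\theta a\bigr)\sum_{(c,y)}w(c)w(y)e^{\theta T_{cy}} .$$
We have $e^{\theta T_{cy}}\le1+2\theta T_{cy}$, since $\theta T_{cy}\le\theta B\le1$. Local sparsity, which is used only here, gives $\sum_{y\in N(c)}w(y)T_{cy}\le2k\rho^2$. The sum over $(c,y)$ is therefore at most $Q_v+4\theta k\rho^2B$. By (1),
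$$\mathbb EQ'_v\le\bigl(1-(1-\delta/2)\theta a\bigr)Q_v+\theta^2.\tag{5}$$

**Step 4: concentration.** Expose the coins in the fixed order. We check that Lemma 4 applies to both $M'_v$ and $Q'_v$ with $\beta=16\rho B$. Fix the coins before a color $x$, and compare the two outcomes at $x$ using the same random later coins.

For $M'_v$, only the term of a neighbor $c\in L(v)$ of $x$ can change, and there is at most one such neighbor. As $w'(c)\le2\rho<e\rho$, we have $0\le f(w'(c))\le2\Lambda w(c)$. So we may take $\beta_x=2\Lambda\,w(N(x)\cap L(v))$. Then $\beta_x\le2\Lambda\rho\le\beta$ and $\sum_xp_x\beta_x\le2\Lambda\theta Q_v\le1$.

For $Q'_v$, the indicator of $E_{cy}$ can change only if $x\in N(c)\cup N(y)\cup L_y$, or if $x$ has a *later* active neighbor in $L_y$. The later coins are still random, so the second possibility has probability at most $\theta w(N(x)\cap L_y)$. We may therefore take
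$$\beta_x=4\sum_{(c,y)}w(c)w(y)\Bigl(\mathbf 1[x\in N(c)\cup N(y)\cup L_y]+\theta\,w(N(x)\cap L_y)\Bigr).$$
Since $\sum_xw(x)\,w(N(x)\cap L_y)$ is the energy of $L_y$, (3) and (1) give
$$\sum_xp_x\beta_x\le4\theta Q_v(3B+\theta B)\le16\theta B^2\le1 .$$
To bound a single $\beta_x$, use (3) and the fact that a color has at most one neighbor in each list.

- The pairs with $x\in N(c)$ all have the same $c$. Their total weight is at most $\rho B$.
- The pairs with $x\in N(y)\cup L_y$ have $y\in N(x)\cup L_x$, and each $y$ lies in at most one pair. Their total weight is at most $2\rho B$.
- The last term contributes at most $\theta\rho Q_v\le\rho B$ to the sum.

Hence $\beta_x\le16\rho B$, as required.

Let $A_v$ be the event that $M'_v$ or $Q'_v$ differs from its mean by more than $\theta^2$. By Lemma 4 and (1),
$$\Pr(A_v)\le4\exp\Bigl(-\frac{\theta^4}{64\rho B}\Bigr)\le4\exp\Bigl(-\frac{\delta s^\delta}{64\log^{13}s}\Bigr)\le\frac1{4s^{12}} .$$

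**Step 5: conclusion.** Call two lists adjacent if an edge joins them. By the hypothesis of Theorem 3, each list is adjacent to fewer than $s^3$ others. The event $A_v$ is determined by the coins in lists within distance $2$ of $L(v)$. At most $s^{12}$ lists lie within distance $4$ of $L(v)$. By the Local Lemma, there is an outcome in which no $A_v$ occurs.

In this outcome, (5) gives $Q'_v\le Q_v+2\theta^2$. Together, (4) and (5) give
$$\begin{aligned}
Q'_v&\le\bigl(1-(1-\delta/2)\theta a\bigr)b\Lambda+2\theta^2&&=b'\Lambda-\tfrac12\delta\theta ab\Lambda+2\theta^2,\\
M'_v-\delta Q'_v&\ge a\Lambda-\theta b\Lambda-2\theta^2&&=a'\Lambda+\delta\theta b\Lambda-2\theta^2 .
\end{aligned}$$
Since $a\ge\delta$, $b\Lambda\ge\delta^2/8$ and $\theta=o(1)$, we obtain $Q'_v\le b'\Lambda$ and $M'_v-\delta Q'_v\ge a'\Lambda$. The new state is $(a',b')$-good. This proves Lemma 6, and with it Theorem 3. ∎

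## 4. Proof of Theorem 2

Choose $\delta\in(0,1/10]$ with $(1+\delta)/(2+\varepsilon)\le\frac12-4\delta$, and put
$$\mu=\frac{s^2\log(s/\sqrt k)}{2+\varepsilon}.$$
By hypothesis $\mu\ge s^2d/q$. For large $C$ we also have $\mu\ge s^2\ge C^2\log n$.

Fix $v$ and condition on $S(v)$. The set $U$ of neighbors of $S(v)$ in $H$ has size at most $sd$ and is disjoint from $L(v)$. Each color of $U$ has exactly one neighbor in $S(v)$. So the number $X$ of edges of the sample meeting $S(v)$ equals the number of sampled colors in $U$.

A set $J\subseteq U$ is entirely sampled with probability at most $(s/q)^{|J|}$. Hence
$$\mathbb E(1+\delta)^X=\sum_{J\subseteq U}\delta^{|J|}\Pr(J\text{ is sampled})\le(1+\delta s/q)^{sd}\le e^{\delta\mu}.$$
For large $C$, Markov's inequality gives
$$\Pr\bigl(X>(1+\delta)\mu\bigr)\le\Bigl(\frac{e^\delta}{(1+\delta)^{1+\delta}}\Bigr)^{\mu}\le e^{-\delta^2\mu/3}\le n^{-2}.$$
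Thus, with probability at least $1-1/n$, every list of the sample meets at most $(1+\delta)\mu\le(\frac12-4\delta)s^2\log(s/\sqrt k)$ edges. The sample is $k$-locally sparse, so Theorem 3 shows that it is then colorable. ∎

**Remark.** Theorem 3 also strengthens the deterministic Propositions 1.5 and 2.3 of [D]. Suppose $k\ge1$ and $F=d/\sqrt k$ is large in terms of $\varepsilon$. Then a $k$-locally sparse cover is colorable if each list has size at least $(2+\varepsilon)d/\log F$ and its colors have *average* degree at most $d$. To see this, keep the $s=\lceil(2+\varepsilon)d/\log F\rceil$ colors of lowest degree in each list. Each list then meets at most $sd$ edges, and $\log(s/\sqrt k)\ge\log F-\log\log F$. So Theorem 3 applies with $\delta$ small in terms of $\varepsilon$.

## References

[AA] N. Alon and S. Assadi, *Palette sparsification beyond $(\Delta+1)$ vertex coloring*, APPROX/RANDOM 2020; arXiv:2006.10456.

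[ABD] J. Anderson, A. Bernshteyn and A. Dhawan, *Coloring graphs with forbidden almost bipartite subgraphs*, arXiv:2203.07222.

[ACK] S. Assadi, Y. Chen and S. Khanna, *Sublinear algorithms for $(\Delta+1)$ vertex coloring*, SODA 2019.

[ADK] J. Anderson, A. Dhawan and A. Kuchukova, *Coloring locally sparse graphs*, preprint, 2024.

[AS] N. Alon and J. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.

[B] A. Bernshteyn, *The Johansson–Molloy theorem for DP-coloring*, Random Structures & Algorithms 54 (2019), 653–664.

[CK] S. Cambie and R. J. Kang, *Independent transversals in bipartite correspondence-covers*, Canad. Math. Bull. 65 (2022), 882–894.

[D] A. Dhawan, *Palette sparsification for graphs with sparse neighborhoods*, arXiv:2408.08256.

[DKPS] E. Davies, R. J. Kang, F. Pirot and J.-S. Sereni, *Graph structure via local occupancy*, arXiv:2003.14361.

[J] A. Johansson, *Asymptotic choice number for triangle free graphs*, unpublished manuscript, 1996.

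[Ma] A. Martinsson, *Triangle-free $d$-degenerate graphs have small fractional chromatic number*, arXiv:2501.18238.

[Mo] M. Molloy, *The list chromatic number of graphs with small clique number*, J. Combin. Theory Ser. B 134 (2019), 264–284.

[MR] M. Molloy and B. Reed, *Graph Colouring and the Probabilistic Method*, Springer, 2002.

[O] OpenAI, *Correspondence coloring graphs with a forbidden clique*, preprint, October 2026, github.com/openai/math.

[PS] S. Pettie and H.-H. Su, *Distributed coloring algorithms for triangle-free graphs*, Information and Computation 243 (2015), 263–280.
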